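# A short proof of two-sided local smoothing for conformally invariant Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vega and Visciglia proved that the local smoothing norm of a Schrödinger wave in an inverse-square potential is equivalent to the $\dot H^{1/2}$ norm of its datum. They also proved a version for the mass-critical nonlinear equation. Their lower bounds rest on a description of the solution as $t\to\infty$. We replace that description by one energy estimate, on a finite time interval, for the solution multiplied by a cutoff. The nonlinear theorem then follows from the free case by perturbation, in a stronger form.

## 1. Results

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^n)$. Put $B_R=\{|x|<R\}$, $\|f\|_{\dot H^{1/2}}=\|(-\Delta)^{1/4}f\|$, and

$$
[u]_R^2=\frac1R\int_0^\infty\!\!\int_{B_R}|\nabla u|^2\,dx\,dt .
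$$

**Theorem 1.** *Let $n\ge3$ and $V(x)=|x|^{-2}W(x/|x|)$, where $W\ge0$ is bounded and measurable on the unit sphere. Put $\kappa=(1+4\|W\|_\infty/(n-2)^2)^{1/2}$. For every $f\in\dot H^{1/2}$, the solution of*

$$
i\partial_tu-\Delta u+Vu=0,\qquad u(0)=f,
$$

*satisfies*

$$
\tfrac1{18}\|f\|_{\dot H^{1/2}}^2\le\liminf_{R\to\infty}\,[u]_R^2\le\sup_{R>0}\,[u]_R^2\le12\kappa\|f\|_{\dot H^{1/2}}^2 .
$$

*In particular, $\liminf_{R\to\infty}[u]_R=0$ implies $u\equiv0$.*

**Theorem 2.** *Let $n\ge3$. There is $\varepsilon=\varepsilon(n)>0$ such that, if $f\in H^{1/2}$ and $\|f\|<\varepsilon$, the global solution of*

$$
i\partial_tu-\Delta u\pm|u|^{4/n}u=0,\qquad u(0)=f,
$$

*satisfies*

$$
\tfrac1{20}\|f\|_{\dot H^{1/2}}^2\le\liminf_{R\to\infty}\,[u]_R^2\le\sup_{R>0}\,[u]_R^2\le13\|f\|_{\dot H^{1/2}}^2 .
$$

### Previous results

For $V=0$, the upper bound is the local smoothing estimate of Constantin–Saut, Sjölin and Vega [CS, Sj, V]. For the potentials of Theorem 1 it is due to Barceló, Ruiz and Vega [BRV].

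The lower bounds are due to Vega and Visciglia, in three papers.

- In [VV1] they treat the free equation, using the explicit large-time asymptotics of free waves.
- In [VV2, Theorems 1.1 and 1.2] they prove Theorem 1, with unspecified constants. They use the pseudoconformal transformation and conservation law to construct an asymptotic profile and to bound the radial momentum at $t=\infty$. They insert this bound into a virial identity. The error terms are controlled by the endpoint Strichartz estimate for inverse-square potentials [BPST].
- In [VV2, Theorem 1.4] they prove a weaker form of Theorem 2. It assumes $f\in H^1$ and $|x|f\in L^2$, and its upper bound is
$$
\sup_{R>R_0}[u]_R^2\le C\Big(\|f\|_{\dot H^{1/2}}^2+R_0^{2/n-1}\|f\|_{\dot H^{1/2}}^{4/n}\Big).
$$
The proof also applies endpoint Strichartz estimates and the fractional chain rule to the conformally transformed equation.
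- In [VV3] they treat bounded, repulsive, short-range potentials, using existence and completeness of the wave operators.

All of these arguments evaluate a virial identity at infinite time. I know of no earlier proof of the lower bound in Theorem 1 that avoids this step.

### What is new

1. The lower bound comes from the finite-time inequality of Proposition 3, which holds for every nonnegative locally integrable potential. Its proof is one differentiation and the Cauchy–Schwarz inequality. Theorem 1 thus needs no conformal symmetry, large-time asymptotics, scattering theory or Strichartz estimates. Besides the spectral theorem, it uses only the inequalities of Hardy and Heinz.
2. Theorem 2 is deduced from the case $V=0$ of Theorem 1 and the standard small-data $L^2$ theory. It contains [VV2, Theorem 1.4]. It removes the moment condition, lowers the regularity from $H^1$ to $H^{1/2}$, and removes the term involving $R_0$.

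The linear upper bound is proved in full, but its method is not new. It is the Morawetz multiplier argument of [BRV]. We use the standard weight $\sqrt{R^2+|x|^2}$ (see [T]) in place of the weight constructed from a fourth-order ODE in [BRV, VV2].

Our constants are not optimized. We do not recover the exact limits found in the settings of [VV1, VV3], and we do not discuss the auxiliary results [VV2, Theorems 1.3, 1.5, 1.6].

## 2. Preliminaries

For $0\le V\in L^1_{\rm loc}$, let $L=-\Delta+V$ be the self-adjoint operator defined by its quadratic form, and let $A=\sqrt L$. Thus

$$
D(A)=\{v\in H^1:V|v|^2\in L^1\},\qquad \|Av\|^2=\int\big(|\nabla v|^2+V|v|^2\big)\,dx .
$$

Put $\|v\|_*^2=\langle v,Av\rangle$. The linear solution is $u(t)=e^{itL}f$, and it conserves $\|\cdot\|$ and $\|\cdot\|_*$. If $f\in D(L)$, then $u\in C^1(\mathbb R;L^2)\cap C(\mathbb R;D(L))$.

We use two classical inequalities.

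- **Hardy.** If $n\ge3$ and $v\in H^1$, then $\big\||x|^{-1}v\big\|\le\frac2{n-2}\|\nabla v\|$.
- **Heinz** (see [K]). Let $B\ge0$ be self-adjoint, and let $T$ be symmetric on $D(B)$ with $\|Tv\|\le\|Bv\|$. Then $|\langle v,Tv\rangle|\le\langle v,Bv\rangle$ for $v\in D(B)$.

For $V$ as in Theorem 1, Hardy's inequality gives $D(A)=H^1$ and $\|\nabla v\|\le\|Av\|\le\kappa\|\nabla v\|$. Heinz's inequality then gives

$$
\|v\|_{\dot H^{1/2}}^2\le\|v\|_*^2\le\kappa\|v\|_{\dot H^{1/2}}^2. \tag{1}
$$

So $\|\cdot\|_*$ and $e^{itL}$ extend by continuity to $\dot H^{1/2}$, in which $D(L)$ is dense. As usual, this extension defines the solution in Theorem 1.

Finally, suppose $T:D(A)\to L^2$ is bounded and symmetric, and $w\in C^1(\mathbb R;L^2)\cap C(\mathbb R;D(A))$. Then

$$
\frac d{dt}\langle w,Tw\rangle=2\operatorname{Re}\langle\partial_tw,Tw\rangle. \tag{2}
$$

To see this, take difference quotients in $\langle y,Ty\rangle-\langle z,Tz\rangle=\operatorname{Re}\langle y-z,T(y+z)\rangle$.

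## 3. The cutoff inequality

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$, $\chi(0)=1$ and $|\nabla\chi|\le2$. Put $\chi_R(x)=\chi(x/R)$ and $K=\max(2,\|\Delta\chi\|_\infty)$.

**Proposition 3.** *Let $n\ge1$, $0\le V\in L^1_{\rm loc}$, $f\in D(L)$ and $u=e^{itL}f$. For every $R>0$,*

$$
\|\chi_Rf\|_*^2\le\frac{18}R\int_0^{R^2}\!\!\int_{B_R}\big(|\nabla u|^2+V|u|^2\big)\,dx\,dt+\frac{18K^2}R\|f\|^2. \tag{3}
$$

*Proof.* Let $w=\chi_Ru$. By the product rule, $w(t)\in D(L)$ and

$$
\partial_tw=iLw+ig,\qquad g=2\nabla\chi_R\cdot\nabla u+(\Delta\chi_R)u .
$$

Put

$$
m(t)=\Big(\int_{B_R}\big(|\nabla u|^2+V|u|^2\big)\,dx\Big)^{1/2}+\frac KR\|f\| .
$$

Since $\|u(t)\|=\|f\|$, we have

$$
\|w\|\le Rm,\qquad\|Aw\|\le m,\qquad\|g\|\le4m/R .
$$

Let $E(t)=\langle w,Aw\rangle$. The number $\langle Lw,Aw\rangle=\langle A(Aw),Aw\rangle$ is real, so (2) gives $E'=2\operatorname{Re}\langle ig,Aw\rangle$. By Cauchy–Schwarz,

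$$
E\le Rm^2,\qquad|E'|\le8m^2/R .
$$

Now average the inequality $E(0)\le E(t)+\int_0^{R^2}|E'|$ over $0<t<R^2$:

$$
\|\chi_Rf\|_*^2=E(0)\le\int_0^{R^2}\Big(\frac E{R^2}+|E'|\Big)dt\le\frac9R\int_0^{R^2}m^2\,dt .
$$

Since $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$, this gives (3). ∎

Treating the commutator $g$ as a source controlled by the local energy is a familiar step in proofs of Strichartz estimates, for example in [ST]. The bound for $E(0)$ is the computation behind Lions' trace theorem [LM, Chapter 1]. Combining the two reverses the smoothing estimate.

## 4. The Morawetz inequality

**Proposition 4.** *Let $n$ and $V$ be as in Theorem 1, $f\in D(L)$ and $u=e^{itL}f$. For $R>0$ put $a(x)=\sqrt{R^2+|x|^2}$. Then*

$$
\int_0^\infty\!\!\int\Big(\frac{R^2}{a^3}|\nabla u|^2+\frac Va|u|^2\Big)dx\,dt\le4\|f\|_*^2. \tag{4}
$$

*Proof.* Direct computation gives $|\nabla a|\le1$, $0\le\Delta a\le n/|x|$, $D^2a\ge R^2a^{-3}I$, and

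$$
-\Delta^2a=\frac{(n-1)(n-3)}{a^3}+\frac{6(n-3)R^2}{a^5}+\frac{15R^4}{a^7}\ge0 .
$$

Let $Xv=\nabla a\cdot\nabla v+\frac12(\Delta a)v$. The operator $iX$ is symmetric on $H^1$, and Hardy's inequality gives

$$
\|Xv\|\le\Big(1+\frac n{n-2}\Big)\|\nabla v\|\le4\|Av\| .
$$

Put $M(t)=\langle u,iXu\rangle$. Heinz's inequality gives $|M(t)|\le4\|f\|_*^2$, and (2) gives $M'=2\operatorname{Re}\langle Lu,Xu\rangle$. So (4) follows by integrating in time, once we show that

$$
\operatorname{Re}\langle Lv,Xv\rangle\ge\int\Big(\frac{R^2}{a^3}|\nabla v|^2+\frac Va|v|^2\Big)dx\qquad\text{for } v\in D(L). \tag{5}
$$

Write $r=|x|$. For $\delta>0$ put $V_\delta=W(x/r)/(r^2+\delta)$ and $L_\delta=-\Delta+V_\delta$, so that $D(L_\delta)=H^2$. For $v\in C_c^\infty$, integration by parts gives

$$
\operatorname{Re}\langle-\Delta v,Xv\rangle=\int\Big(D^2a\,\nabla v\cdot\nabla\bar v-\tfrac14(\Delta^2a)|v|^2\Big)dx,
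$$

$$
\operatorname{Re}\langle V_\delta v,Xv\rangle=-\frac12\int\frac ra\,(\partial_rV_\delta)|v|^2\,dx .
$$

The second identity follows by integrating $\operatorname{Re}(\bar vXv)=\frac12r^{1-n}\partial_r(r^na^{-1}|v|^2)$ against $V_\delta$ along rays, so it needs no regularity of $W$. Adding the two identities,

$$
\operatorname{Re}\langle L_\delta v,Xv\rangle\ge\int\Big(\frac{R^2}{a^3}|\nabla v|^2+\frac{r^2W}{a(r^2+\delta)^2}|v|^2\Big)dx. \tag{6}
$$

By density, (6) holds for all $v\in H^2$.

It remains to let $\delta\to0$. Given $v\in D(L)$, put $v_\delta=(L_\delta+1)^{-1}(L+1)v\in H^2$ and $z=v_\delta-v$. Then $(L_\delta+1)z=(V-V_\delta)v$ in $H^{-1}$. Pairing with $z$ and using Hardy's inequality gives

$$
\|z\|_{H^1}\le2\,\|r(V-V_\delta)v\| .
$$

The right side tends to $0$ by dominated convergence, because $v/r\in L^2$. Hence $v_\delta\to v$ in $H^1$, and $L_\delta v_\delta=Lv-z\to Lv$ in $L^2$. Apply (6) to $v_\delta$ and use Fatou's lemma along an almost everywhere convergent subsequence. This proves (5). ∎

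## 5. Proof of Theorem 1

First let $f\in D(L)$. On $B_R$ we have $R^2/a^3\ge1/(3R)$, so (4) gives

$$
\sup_{R>0}\,[u]_R^2\le12\|f\|_*^2. \tag{7}
$$

By (4) with $R=1$, the function $(1+|x|^2)^{-1/2}V|u|^2$ is integrable on $(0,\infty)\times\mathbb R^n$. For $R\ge1$ we have $R^{-1}\mathbf 1_{B_R}\le\sqrt2\,(1+|x|^2)^{-1/2}$. Dominated convergence therefore gives

$$
\frac1R\int_0^\infty\!\!\int_{B_R}V|u|^2\,dx\,dt\to0\qquad(R\to\infty).
$$

Also $\chi_Rf\to f$ in $H^1$. Letting $R\to\infty$ in (3), we obtain

$$
\|f\|_*^2\le18\liminf_{R\to\infty}\,[u]_R^2. \tag{8}
$$

Now let $f\in\dot H^{1/2}$. Choose $f_j\in D(L)$ with $\|f_j-f\|_*\to0$, and let $u_j=e^{itL}f_j$. Then $u_j\to u$ in distributions. By (7), $\nabla u_j$ is Cauchy in $L^2((0,\infty)\times B_R)$, and in the limit

$$
[u-u_j]_R\le\sqrt{12}\,\|f-f_j\|_*\qquad\text{for all }R>0 .
$$

This bound is uniform in $R$, so both (7) and (8) pass to $u$. Together with (1), they prove the theorem. ∎

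## 6. Proof of Theorem 2

Put $U(t)=e^{-it\Delta}$, $F(z)=\pm|z|^{4/n}z$ and $p=2+4/n$. Write $\|\cdot\|_{q,I}$ for the norm of $L^q(I\times\mathbb R^n)$, omitting $I$ when $I=[0,\infty)$. Constants $C$ depend only on $n$.

We use the classical Strichartz estimates [C, Section 2.3]:

$$
\|U(t)v\|_p\le C\|v\|,\qquad
\Big\|\int_IU(-s)G(s)\,ds\Big\|\le C\|G\|_{p',I},
$$

$$
\Big\|\int_0^tU(t-s)G(s)\,ds\Big\|_p\le C\|G\|_{p'} .
$$

The solution in Theorem 2 is the one given by the small-data theorem ([CW]; [C, Section 4.7]). That theorem says that, for $\|f\|$ small, there is a unique $u\in C([0,\infty);L^2)\cap L^p_{t,x}$ with

$$
u(t)=U(t)f+i\int_0^tU(t-s)F(u(s))\,ds. \tag{9}
$$

Moreover $\|u(t)\|=\|f\|$ and $\eta:=\|u\|_p\le C\|f\|$.

We shall prove that

$$
\sup_{R>0}\,[u-U(\cdot)f]_R\le C\eta^{4/n}\|f\|_{\dot H^{1/2}}. \tag{10}
$$

Choose $\varepsilon$ so small that $C\eta^{4/n}\le1/100$. Theorem 2 then follows from (10), the triangle inequality, and Theorem 1 with $W=0$.

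To prove (10) we approximate $u$ by piecewise free waves. This is the time subdivision of Christ and Kiselev [CK], in the step-function form used by Koch and Tataru [KT]. As in [CW], we measure fractional regularity by finite differences. We may assume $f\ne0$.

**Step 1: differences.** Let $d_hv=v(\cdot+h)-v$ for $h\in\mathbb R^n$. By Plancherel's theorem,

$$
\|v\|_{\dot H^{1/2}}^2=c_n\int\|d_hv\|^2\,\frac{dh}{|h|^{n+1}}. \tag{11}
$$

Since $|F(z)-F(z')|\le C(|z|+|z'|)^{4/n}|z-z'|$, Hölder's inequality gives

$$
\|d_hF(u)\|_{p',I}\le C\|u\|_{p,I}^{4/n}\,\|d_hu\|_{p,I}. \tag{12}
$$

Applying $d_h$ and the Strichartz estimates to (9), we get

$$
\|d_hu\|_p\le C\|d_hf\|+C\eta^{4/n}\|d_hu\|_p .
$$

The left side is finite, being at most $2\eta$. So, for small $\eta$,

$$
\|d_hu\|_p\le C\|d_hf\|. \tag{13}
$$

**Step 2: subdivision.** The function $t\mapsto\|u\|_{p,[0,t]}^p$ is continuous. It is strictly increasing because $u(t)\ne0$ for every $t$. For $J=1,2,4,\dots$, define $0=t_0<t_1<\dots<t_J=\infty$ by

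$$
\|u\|_{p,I_j}^p=\eta^p/J,\qquad I_j=[t_j,t_{j+1}).
$$

These partitions are nested, and their points together are dense in $[0,\infty)$.

Let $\varphi(t)=U(-t)u(t)$. For $1\le j<J$ put

$$
b_j=\varphi(t_j)-\varphi(t_{j-1})=i\int_{I_{j-1}}U(-s)F(u(s))\,ds .
$$

The second Strichartz estimate and (12) give

$$
\sum_j\|d_hb_j\|^2\le C\eta^{8/n}J^{-4/(n+2)}\sum_j\|d_hu\|_{p,I_{j-1}}^2 .
$$

By Hölder's inequality the last sum is at most $J^{1-2/p}\|d_hu\|_p^2$, and $1-2/p=2/(n+2)$. Using (13) and then (11), we obtain

$$
\sum_j\|b_j\|_{\dot H^{1/2}}^2\le C\eta^{8/n}J^{-2/(n+2)}\|f\|_{\dot H^{1/2}}^2. \tag{14}
$$

**Step 3: summation.** Define $u^J(t)=U(t)\varphi(t_j)$ for $t\in I_j$. Then $u^1=U(\cdot)f$. Since $\varphi$ is bounded and continuous in $L^2$, we have $u^J\to u$ in distributions.

Let $J\ge2$. On $I_j$, the difference $u^J-u^{J/2}$ is $0$ if $j$ is even, and is the free wave $U(t)b_j$ if $j$ is odd. The free upper bound of Theorem 1 and (14) give, for every $R>0$,

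$$
[u^J-u^{J/2}]_R\le\Big(12\sum_j\|b_j\|_{\dot H^{1/2}}^2\Big)^{1/2}\le C\eta^{4/n}J^{-1/(n+2)}\|f\|_{\dot H^{1/2}} .
$$

Summing over $J=2,4,8,\dots$ proves (10), and with it Theorem 2. ∎
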